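# When is an Abrikosov string metastable against non-Abelian moduli?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shifman, Tallarita and Yung reported a classically stable unit-winding Abrikosov–Nielsen–Olesen (ANO) string that tunnels into a lighter non-Abelian string. We determine analytically when this can happen. At their mass ratio $m_A=m_\phi$ it never happens for unit winding. An ANO string without negative modes is then the unique axially symmetric ground state, and at their parameters there is a negative mode. It does happen for every winding number $n\ge2$ and every mass ratio. There we prove a first-order transition with exactly degenerate strings, and construct a static kink and a bounce that solve the full field equations. We also prove the thin-wall law for the decay exponent.

## 1 Introduction

We study the model of [1], a relative of Witten's model of superconducting strings [2]:

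$$
\mathcal L=-\frac{F_{\mu\nu}^2}{4e^2}+|\mathcal D_\mu\phi|^2+(\partial_\mu\chi^i)^2-\lambda(|\phi|^2-v^2)^2-\gamma\big[(|\phi|^2-\mu^2)\chi^i\chi^i+\beta(\chi^i\chi^i)^2\big].
$$

Here $\chi^i$ is a real neutral triplet, $\lambda,\beta,\gamma>0$ and $v^2>\mu^2>0$. The masses are $m_A^2=2e^2v^2$, $m_\phi^2=4\lambda v^2$ and $m_\chi^2=\gamma(v^2-\mu^2)$. As in [3], we set

$$
a=\frac{m_A^2}{m_\phi^2},\qquad b=\frac{m_\chi^2}{m_\phi^2},\qquad c=\frac{v^2}{\mu^2},\qquad \beta_*=\frac{b}{c(c-1)} .
$$

We assume $\beta>\beta_*$, which makes $|\phi|=v$, $\chi=0$ the only vacuum. A string with $\chi\ne0$ in its core carries orientational moduli and is called non-Abelian.

Numerical work at $a=1$ and unit winding found a stable ANO string together with a degenerate [4] or a lighter [3] non-Abelian string. Reference [3] also estimated a kink mass and a decay rate, using an approximate kink in which the $z$ dependence of the Higgs and gauge fields was neglected.

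Strings with core condensates were later studied numerically in [5,6]. The special case $\gamma=2\lambda$, $\beta=1/2$ coincides with the SO(5) model of superconductivity. For that case the onset of the condensate was analyzed by bifurcation methods in [7], and the profile equations by shooting in [8]. To our knowledge, these works do not settle whether the general model has a metastable ANO string.

Our answer at $a=1$, within the axially symmetric ansatz of [3], is the following.

> A classically stable ANO string coexists with a lighter or degenerate non-Abelian string, for some $b,c,\beta$, if and only if $n\ge2$.

Section 2 sets up the variational problem. Section 3 treats $n=1$. Section 4 constructs the degenerate strings, the kink and the bounce for $n\geq2$ and all $a$. Section 5 comments on the world-sheet theory.

## 2 The string tension

Let $\rho=m_\phi|x_\perp|$ and

$$
\phi=v\varphi\, e^{in\theta},\qquad A=(n-f)\,d\theta,\qquad \chi^i=v\sigma S^i,\qquad S^iS^i=1,\qquad f(0)=n .
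$$

It is convenient to use the couplings

$$
m=\frac b{c-1},\qquad g=b+m=cm,\qquad h=m^2\frac{\beta}{\beta_*}>m^2 .
$$

The tension of $U=(\varphi,f,\sigma)$ is $2\pi v^2\,\mathcal T(U)$, where

$$
\mathcal T=\int_0^\infty\!\rho\,d\rho\Big[\frac{f'^2}{a\rho^2}+\varphi'^2+\frac{f^2\varphi^2}{\rho^2}+\sigma'^2+V\Big],\tag{1}
$$

$$
\begin{aligned}
V&=\tfrac14(1-\varphi^2)^2+(g\varphi^2-m)\sigma^2+h\sigma^4\\
&=\tfrac14(1-\varphi^2-2m\sigma^2)^2+b\varphi^2\sigma^2+(h-m^2)\sigma^4 .
\end{aligned}\tag{2}
$$

Taking absolute values and truncating never raises $\mathcal T$. We therefore restrict to $0\le\varphi\le1$, $0\le f\le n$ and $0\le\sigma^2\le1/(2m)$. In this range $V$ is bounded above and below by positive multiples of $(1-\varphi)^2+\sigma^2$. A *ground state* is a minimizer of (1).

The ANO string $U_0=(\varphi_0,f_0,0)$ minimizes (1) at $\sigma=0$, and its tension is $\mathcal T_0$. Its profiles are strictly monotone, $\varphi_0\sim k\rho^n$ at the origin, and they reach their limits exponentially [9].

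The fluctuations of $\phi$ and $A$ around $U_0$ have no negative modes if $n=1$ or $a\ge1$ [9]. Those of $\chi$ decouple at quadratic order and are governed by

$$
\epsilon=\inf\operatorname{spec}\,(-\Delta+g\varphi_0^2-m).\tag{3}
$$

We write

$$
W=\mathcal T-\mathcal T_0,\qquad N=\int\sigma^4\rho\,d\rho,\qquad 
\|\delta U\|^2=\int\rho\,d\rho\Big(\delta\varphi^2+\frac{\delta f^2}{a\rho^2}+\delta\sigma^2\Big).
$$

Convergence of profiles refers to the weaker distance

$$
d(U,U+\delta U)^2=\int\rho e^{-\rho}(\delta\varphi^2+\delta f^2+\delta\sigma^2)\,d\rho ,
$$

and $D(U)=d(U,U_0)$.

We say that $U\ge\tilde U$ if $\varphi\ge\tilde\varphi$, $f\le\tilde f$ and $\sigma\le\tilde\sigma$. The only terms of (1) that mix different fields are $f^2\varphi^2/\rho^2$ and $g\varphi^2\sigma^2$. Hence the pointwise maximum and minimum in this order satisfy

$$
\mathcal T(U\vee\tilde U)+\mathcal T(U\wedge\tilde U)\le\mathcal T(U)+\mathcal T(\tilde U).\tag{4}
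$$

**Lemma 1.**

(i) The sets $\{\mathcal T\le C\}$ are compact. On them $\mathcal T$ is lower semicontinuous and $N$ is continuous. In particular, ground states exist.

(ii) If $U_j\to U$ and $\mathcal T(U_j)\to\mathcal T(U)<\infty$, then $\|U_j-U\|\to0$. Moreover, $\mathcal T\to\mathcal T(U)$ uniformly on the segments joining $U_j$ to $U$.

(iii) The minimizer $U_0$ at $\sigma=0$ is unique.

(iv) If $\epsilon>0$, there are $\eta,C>0$ such that $W>0$ and $N\le CW$ whenever $0<D\le\eta$. The same constants serve for all larger $h$.

*Proof.* (i) A bound on $\mathcal T$ bounds $1-\varphi$ and $\sigma$ in $H^1(\mathbb R^2)$. Radial symmetry then gives $1-\varphi+\sigma\le C\rho^{-1/2}$, and the magnetic term gives $n-f\le C\rho$. A subsequence converges locally uniformly on $(0,\infty)$, and every term of (1) is lower semicontinuous. The tail of $N$ is controlled by $\sigma^4\le C\sigma^2/\rho$.

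(ii) The five terms of (1) are nonnegative and lower semicontinuous, so each converges separately. Their densities therefore converge in $L^1$. Uniformly in $j$ we have $f\ge n/2$ at small $\rho$ and $\varphi\ge1/2$ at large $\rho$. So the energy density on the segment, and the density of $\|U_j-U\|^2$, are bounded by a constant times the sum of the endpoint energy densities, plus a bounded function of compact support. Dominated convergence applies.

(iii) Multiplying the equation for $\varphi$ by $\varphi$ gives $\int(\varphi'^2+f^2\varphi^2/\rho^2)\rho\,d\rho=\frac12\int\varphi^2(1-\varphi^2)\rho\,d\rho$. Scaling shows that the magnetic and potential energies are equal. Thus every minimizer obeys $\mathcal T_0=\frac12\int(1-\varphi^2)\rho\,d\rho$. By (4), the maximum and minimum of two minimizers are again minimizers, so their functions $\varphi$ coincide. Strict convexity then fixes $f$.

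(iv) If $W>1$, use $(h-m^2)N\le\mathcal T$. If $W\le1$ and $D$ is small, then $\varphi^2-\varphi_0^2$ is small in $L^2+L^\infty$, by the estimates in (i). Hence

$$
W\ge\big[\mathcal T(\varphi,f,0)-\mathcal T_0\big]+\frac\epsilon2\int\sigma^2\rho\,d\rho ,
$$

and the claim follows from (iii). ∎

## 3 Unit winding

In this section $a=n=1$, so $\mathcal T_0=1$.

### 3.1 The ANO profile

A dot denotes $\rho\,d/d\rho$. Set

$$
p=\rho\varphi_0,\qquad q=\tfrac12\rho^2(1-\varphi_0^2),\qquad u=\varphi_0'+\varphi_0/\rho=\dot p/\rho^2 .
$$

The Bogomol'nyi equations [10] become

$$
\dot p=(1+f_0)p,\qquad \dot f_0=-q,\qquad \dot q=2q-f_0p^2.\tag{5}
$$

**Lemma 2.** We have $q<f_0p$, $k\ge\frac12$ and $\ddot p>0$. Moreover, $u$ is a strictly concave function of $\varphi_0^2$.

*Proof.* We drop the subscript on $f_0$. From (5),

$$
(fp-q)^{\cdot}=(p+2)(fp-q)-f(1-f)p .
$$

If $fp-q\le0$ at some point, it is negative and decreasing beyond that point. This contradicts its decay, so $q<fp$. At the origin this gives $k\ge\frac12$.

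Next, $p-2(1-f)$ vanishes at the origin and has derivative $(1+f)p-2q>0$. Hence

$$
(1-f^2-q)^{\cdot}=fp^2-2(1-f)q>fp\,[\,p-2(1-f)]>0 .
$$

So $q<1-f^2$, and $\ddot p=[(1+f)^2-q]\,p>0$.

Let $\zeta=q/(fp)$ and $\mathcal A=q^2-f^2p^2+f(1-f)q$. Then

$$
\frac{\dot\zeta}{\zeta}=\frac{\mathcal A}{fq},\qquad \dot{\mathcal A}=(3+f)\mathcal A-fq\,(1-f^2-q).
$$

The argument used for $fp-q$ gives $\mathcal A>0$, so $\zeta$ is strictly increasing. Finally,

$$
-2\frac{du}{d(\varphi_0^2)}=\zeta+\frac{f^{-1}-f}{p}.
$$

The numerator and denominator of the last fraction vanish at the origin. The ratio of their derivatives is $\zeta(1+f^2)/(f+f^2)$, which increases with $\rho$. So the fraction increases too. ∎

### 3.2 Classical stability at the parameters of [3]

Take $f_0$ as a trial function in (3). With the measure $d\rho/\rho$, equations (5) give

$$
\int qf_0^2=\tfrac13,\qquad \int(q^2+p^2f_0^2)=\int 2qf_0=1 .
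$$

The second identity follows by integrating $(qf_0)^{\cdot}$. By Lemma 2, $J=\int p^2f_0^2>\frac12$. The Rayleigh quotient is

$$
\epsilon\le\frac{\int(q^2+bp^2f_0^2-2mqf_0^2)}{\int(p^2+2q)f_0^2}=\frac{1-(1-b)J-2m/3}{J+2/3}.
$$

At $b=0.1$, $c=1.07$ we have $m=10/7$, and the right side decreases with $J$. Therefore

$$
\epsilon<-0.34 .\tag{6}
$$

The ANO string of [3] is thus classically unstable. The value $0.1042$ quoted there lies above the continuum threshold $b=0.1$, so it cannot be the bottom of the spectrum. We now show that no other choice of $b,c,\beta$ repairs this.

### 3.3 The zero mode at threshold

Suppose $\epsilon=0$, and let $\psi>0$ be the zero mode. Define $Y=-\dot\psi/\psi$ and $y=\dot Y/(2m)$. The mode equation reads

$$
y=q+\Lambda,\qquad \Lambda=\frac{Y^2-bp^2}{2m}.\tag{7}
$$

**Lemma 3.** We have $0<y\le p$ and $\dot\Lambda>0$.

*Proof.* The function $\rho\psi'$ vanishes at both ends, and its derivative changes sign once, from negative to positive. So $Y>0$.

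We next use a Wronskian comparison in the spirit of [11]. Fix $\rho_1$, and let $\nu=Y(\rho_1)/p(\rho_1)$ and $\psi_1=\exp(-\nu\int_0^\rho\varphi_0)$. The Wronskian $w=\psi\psi_1(\nu p-Y)$ obeys

$$
w'=\rho\,\psi\psi_1\big[(g-\nu^2)\varphi_0^2-m+\nu u\big].
$$

Since $w$ vanishes at $0$, $\rho_1$ and $\infty$, the bracket has a zero on each side of $\rho_1$. It is strictly concave in $\varphi_0^2$, so it is positive at $\rho_1$. This says that $\dot Y<\nu\dot p$ at $\rho_1$.

Thus $Y/p$ decreases strictly. Its limits are $m/(2k)\le m$ at the origin and $\sqrt b$ at infinity. It follows that $Y>\sqrt b\,p$, that $\Lambda>0$, and that $0<y\le\dot p/2\le p$.

Suppose $\dot\Lambda=0$ at some point. There $Y\dot Y=bp\dot p$ and $\ddot Y=2m\dot q$, so

$$
m\ddot\Lambda=(\dot Y^2-b\dot p^2)+(2mY\dot q-bp\ddot p).
$$

The first bracket is negative because $Y>\sqrt b\,p$. For the second, note that $u$ is concave and vanishes at $\varphi_0^2=1$. Hence $q/\dot p=(1-\varphi_0^2)/(2u)$ decreases, that is, $\dot q\le q\ddot p/\dot p$. Also $2mYq<Y\dot Y=bp\dot p$ and $\ddot p>0$. So the second bracket is negative as well.

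Every critical point of $\Lambda$ is therefore a strict maximum. If one existed, $\Lambda$ and hence $\dot Y$ would be bounded. Then $Y$ would grow at most logarithmically, contradicting $Y>\sqrt b\,p$. Since $\Lambda(0)=0$ and $\Lambda>0$, we conclude that $\dot\Lambda>0$. ∎

### 3.4 Absence of metastability

**Theorem 1.** *Let $a=n=1$. If $\epsilon\ge0$, every profile satisfies*

$$
\mathcal T\ge1+(h-m^2)N,\tag{8}
$$

*and the ANO string is the unique ground state. If $\epsilon<0$, every ground state is non-Abelian. These ground states converge to the ANO string as the parameters approach a point with $\epsilon=0$.*

*Proof.* Let $\epsilon\ge0$. It suffices to prove $\min\mathcal T=1$ for every $h>m^2$, since letting $h\downarrow m^2$ at fixed $U$ then gives (8).

Lowering $g$ at fixed $m$ lowers $\mathcal T$. At $g=m$ the potential in (3) is a two-dimensional well, so $\epsilon<0$ there. We may therefore lower $g$ until $\epsilon=0$, while keeping $b=g-m>0$.

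Take a ground state. Its $f$ is nonincreasing, since replacing $f$ by its running minimum would otherwise lower $\mathcal T$. Symmetric decreasing rearrangement of $1-\varphi$ and $\sigma$ does not raise $\mathcal T$, by the Pólya–Szegő and Hardy–Littlewood inequalities. So we may take $\varphi$ nondecreasing. As a solution of the radial equations, this profile has $\varphi'(0)>0$ and $1-f=O(\rho^2)$, and it approaches the massive vacuum exponentially.

Now compare it with the ANO string at equal values of the scale-invariant quantity $\rho\varphi$. Define $r(\rho)$ by

$$
r\varphi_0(r)=\rho\varphi(\rho).
$$

*All quantities of Sections 3.1 and 3.3 are evaluated at $r$ below.* Put

$$
t=\ln\rho,\quad s=\frac r\rho,\quad \omega=(\ln s)_t,\quad F=f-f_0,\quad G=f_t+q,\quad B=\frac q{r^2}.
$$

On the quantities evaluated at $r$, the derivative $\partial_t$ is $1+\omega$ times the dot. Monotonicity of $\varphi$ gives $1+\omega>0$. Also,

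$$
\varphi=s\varphi_0,\qquad \varphi_t=s\varphi_0\,[f_0+(1+f_0)\omega],\qquad F_t=G+q\omega .
$$

Let $j=q+y\omega$. By (7),

$$
\sigma_t^2+bp^2\sigma^2=(\sigma_t+Y\sigma)^2-(Y\sigma^2)_t+2mj\sigma^2 .
$$

Completing a square gives

$$
\tfrac14\rho^2(1-\varphi^2-2m\sigma^2)^2+2mj\sigma^2\ge j(1-\varphi^2)-j^2/\rho^2 .
$$

Using the second form of (2), we obtain

$$
\mathcal T\ge\int dt\,\big[I-(Y\sigma^2)_t\big],\qquad 
I=\frac{f_t^2}{\rho^2}+\varphi_t^2+f^2\varphi^2+j(1-\varphi^2)-\frac{j^2}{\rho^2}.\tag{9}
$$

Since $\varphi_0^2+2B=1$, expansion gives

$$
\begin{aligned}
\frac{I-j}{s^2}={}&\frac{G^2}{r^2}-2BG+\varphi_0^2\big[2f_0^2-q+2f_0(1+f_0)\omega+2f_0F+F^2\big]\\
&-y\omega+\Big[(1+f_0)^2\varphi_0^2-\frac{y^2}{r^2}\Big]\omega^2 .
\end{aligned}
$$

We use three total derivatives:

$$
\begin{aligned}
(s^2\varphi_0^2f_0)_t&=s^2\varphi_0^2\big[2f_0\omega+(1+\omega)(2f_0^2-q)\big],\\
(s^2BF)_t&=s^2\big[2BF\omega-(1+\omega)\varphi_0^2f_0F+B(G+q\omega)\big],\\
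(F^2/\rho^2)_t&=2s^2F(G+q\omega-F)/r^2 .
\end{aligned}
$$

We also have $j=-(f_0)_t+\Lambda\omega$. Define

$$
\Psi=s^2\varphi_0^2f_0-2s^2BF+F^2/\rho^2,\qquad H=\tfrac12(s^2-1)-\ln s\ge0 ,
$$

so that $H_t=(s^2-1)\omega$. Combining these relations gives the identity

$$
I=(\Psi-f_0-\Lambda H)_t+(1+\omega)\dot\Lambda H+s^2\mathcal Q,\tag{10}
$$

$$
\mathcal Q=\frac{(G-F)^2}{r^2}+\Big(\varphi_0^2+\frac1{r^2}\Big)F^2+2(B-\varphi_0^2f_0)F\omega+\Big[(1+f_0)^2\varphi_0^2-\frac{y^2}{r^2}\Big]\omega^2 .
$$

The second term of (10) is nonnegative by Lemma 3. The same lemma shows that the coefficient of $\omega^2$ in $\mathcal Q$ is at least $f_0^2\varphi_0^2$. Lemma 2 gives $0<B<f_0\varphi_0/r$, and hence

$$
(B-\varphi_0^2f_0)^2\le B^2+\varphi_0^4f_0^2\le\Big(\varphi_0^2+\frac1{r^2}\Big)f_0^2\varphi_0^2 .
$$

Therefore $\mathcal Q\ge0$.

At the origin, $s$ tends to a positive constant and $F=O(\rho^2)$. At infinity, $s-1$, $F$, $f_0$ and $\sigma$ decay exponentially, while $Y$ and $\Lambda$ grow at most linearly. So $\Psi$, $\Lambda H$ and $Y\sigma^2$ vanish at both ends. Equations (9) and (10) yield $\mathcal T\ge f_0(0)-f_0(\infty)=1$. Uniqueness follows from (8) and Lemma 1(iii).

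If $\epsilon<0$, adding a small multiple of the negative mode lowers the tension below 1. As the parameters approach a point with $\epsilon=0$, Lemma 1(i) shows that every limit of ground states is a ground state at that point. It must therefore be $U_0$. ∎

Theorem 1 also rules out exact degeneracy between a stable ANO string and a non-Abelian one, which was suggested in [4].

## 4 Exactly degenerate strings at higher winding

From now on $n\ge2$ and $a>0$ is arbitrary. For $a\geq1$ the ANO string below has no negative modes of any kind. For $a<1$ it is unstable against splitting [9], and its stability holds only within the ansatz.

### 4.1 Non-Abelian solution and stability of the ANO string

**Theorem 2.** *Given $n\ge2$, $a>0$ and $\kappa>1$, there is $m_0$ with the following property. If*

$$
m\ge m_0,\qquad c\,\varphi_0^2(m^{-1/2})>2,\tag{11}
$$

*then $\epsilon>0$, and there is a finite $\beta_c>\kappa\beta_*$ such that:*

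- *for $\beta_*<\beta<\beta_c$, the ground states are non-Abelian and strictly lighter than the ANO string;*
- *for $\beta=\beta_c$, the ANO string and a non-Abelian string are both ground states;*
- *for $\beta>\beta_c$, the ANO string is the unique ground state.*

*Proof.* For any radial vector field $X$ we have $-\Delta\ge\operatorname{div}X-X^2$. Take $X=m\rho$ for $\rho\le m^{-1/2}$ and $X=1/\rho$ outside. The operator in (3) is then bounded below by $m-m^2\rho^2+g\varphi_0^2$ inside the disc, and by $g\varphi_0^2-2m$ outside. By (11), both are bounded away from zero. So $\epsilon>0$, independently of $\beta$.

Next set $h=\kappa m^2$ and expel the Higgs field from a small disc:

$$
\varphi=\varphi_0w,\quad w=\big(1-(R/\rho)^{2n}\big)_+,\quad f=f_0,\quad \sigma=\frac{(1-\rho^2/R^2)_+}{\sqrt{2\kappa m}} .
$$

Since $\varphi\sigma\equiv0$, the tension of this profile does not depend on $g$. By the equation for $\varphi_0$, the change of $\varphi$ costs

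$$
\int\rho\,d\rho\,\big[\varphi_0^2w'^2+\tfrac14\varphi_0^4(1-w^2)^2\big].
$$

Let $\bar k=\sup\varphi_0/\rho^n$, and use $1-w^2\le2(R/\rho)^{2n}$. Adding the elementary $\sigma$ integrals, we get

$$
W\le\frac1\kappa\Big(\frac1{2m}-\frac{7R^2}{120}\Big)+2n\bar k^2R^{2n}+R^{4n}\int_0^\infty\varphi_0^4\,\rho^{1-4n}d\rho .\tag{12}
$$

The gain is of order $R^2$ and the cost is of order $R^{2n}$. For $n\ge2$ we can choose $R$ small and then $m_0$ large so that $W<0$.

Define $h_c=\sup\{h:\min\mathcal T<\mathcal T_0\}$. Then $h_c>\kappa m^2$. By Lemma 1(iv), all ground states with $\kappa m^2\le h<h_c$ have $D>\eta$, and they lie in a common compact set.

If $h_c$ were infinite, these states would have $N\to0$ as $h\to\infty$. A limit would have $\sigma=0$, tension at most $\mathcal T_0$ and $D\ge\eta$, contradicting Lemma 1(iii). So $h_c$ is finite.

No profile has $W<0$ at $h_c$, because that would persist for slightly larger $h$. A limit of ground states as $h\uparrow h_c$ therefore has $W=0$ and $D\ge\eta$, and it is non-Abelian. The remaining claims follow from $\mathcal T_h=\mathcal T_{h_c}+(h-h_c)N$. ∎

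The transition is first order, since the non-Abelian ground states stay at distance at least $\eta$ from $U_0$ as $\beta\uparrow\beta_c$.

For an explicit example take $a=1$ and $n=2$. The Bogomol'nyi equations show that $\varphi_0/\rho^2$ decreases, and that

$$
\tfrac14\rho^2(1-\varphi_0^2)\le2-f_0\le\tfrac14\rho^2 .
$$

The upper bound gives $\varphi_0\ge\bar k\rho^2e^{-\rho^2/8}$, hence $\bar k<0.34$. The lower bound gives $\varphi_0^2\ge\frac13$ at $\rho^2=12$, hence $\varphi_0^2\ge\rho^4/432$ for $\rho^2\le12$. The last integral in (12) is at most $\frac23\bar k^3$. With $R=\frac14$, it follows that $\beta_c>1.1\,\beta_*$ whenever $m\ge400$ and $c>864\,m^2$. These crude sufficient conditions require $\mu\ll v$ and $\lambda\ll\gamma$.

### 4.2 The static kink

Let all three profiles depend on world-sheet coordinates $\xi$, measured in units of $1/m_\phi$. The ansatz remains consistent, because $\partial\cdot A=0$ and the current has only a $\theta$ component. Relative to the ANO string, the energy or Euclidean action is proportional to

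$$
\int d\xi\,\big(\|\nabla_\xi U\|^2+W(U)\big).\tag{13}
$$

Weak solutions of (13) with locally finite action give smooth solutions of the full equations. Indeed, $\phi$, $A$ and $\chi$ lie in $H^1_{\rm loc}$, by Hardy's inequality for $n-f$, and the scalars are bounded. The symmetry axes have codimension two and are removable. Elliptic regularity in the Lorenz gauge then applies.

Fix $\beta=\beta_c$, so that $W\ge0$. Let $Z$ be the compact set of non-Abelian ground states. For any profile $U$, let $\mathcal M(U)$ be the infimum of (13) over paths from $U_0$ to $U$ defined on finite intervals of $z$. Choose $U_1\in Z$ minimizing $D$.

**Theorem 3.** *At $\beta=\beta_c$ the full field equations have a smooth static solution that tends to $U_0$ as $z\to-\infty$ and to $U_1$ as $z\to+\infty$. Its mass is*

$$
M_k=\frac{\pi v}{\sqrt\lambda}\,\mathcal M(U_1),\qquad 0<M_k<\infty .
$$

*Proof.* We follow the usual minimization scheme for heteroclinic connections (see [12]), and use (4) to control the endpoints.

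By (4), $U_0\vee U_1$ is a ground state. It has $\sigma=0$, so it equals $U_0$, and thus $U_1\le U_0$. Again by (4), the map $U\mapsto(U\wedge U_0)\vee U_1$ does not raise $W$. It does not raise the gradient term either. So we may restrict to paths with $U_1\le U\le U_0$. In this interval the only zeros of $W$ are the two endpoints, since any other zero would be closer to $U_0$ than $U_1$ is.

A straight segment has finite action. By Lemma 1(i) and (iv), crossing the shell $\eta/2\le D\le\eta$ costs at least a fixed $C_0>0$. Hence $0<\mathcal M(U_1)<\infty$.

Take a minimizing sequence $U^{(j)}$, extend each path by constants, and translate it so that $D$ first reaches $\eta$ at $z=0$. The sequence is bounded in $H^1_{\rm loc}$ in the variables $(\rho,z)$, and it is equicontinuous in the distance $d$. A subsequence converges locally uniformly in $z$ to a path $U$ of action at most $\mathcal M(U_1)$. This path has $D=\eta$ at $z=0$ and $D\le\eta$ for $z<0$.

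The path is uniformly continuous and $\int W\,dz$ is finite. By Lemma 1(i), it tends to a zero of $W$ at each end. At $-\infty$ this zero is $U_0$.

Suppose it is also $U_0$ at $+\infty$. The actions of the $U^{(j)}$ are bounded, so on longer and longer intervals we can find points $z_j>0$ with $U^{(j)}(z_j)\to U_0$ and $W(U^{(j)}(z_j))\to0$. Replace the part $z<z_j$ by a straight segment of unit length starting at $U_0$. By Lemma 1(ii) this costs $o(1)$, while it saves at least $C_0$. That contradicts minimality, so $U\to U_1$.

Cutting both ends in the same way shows that every path from $U_0$ to $U_1$ on the whole line has action at least $\mathcal M(U_1)$. Thus $U$ is a minimizer and solves the field equations. The unit of energy is $2\pi v^2/m_\phi=\pi v/\sqrt\lambda$. ∎

### 4.3 The bounce and the decay exponent

Below $\beta_c$, the quasiclassical decay rate per unit length is $\Gamma\propto e^{-S_b}$, where $S_b$ is the bounce action [13]. We consider bounces $U(R)$ with $R=|\xi|$ and $\xi\in\mathbb R^2$, the symmetry also used for string-induced tunneling in [14].

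Put $\delta=h_c-h$. For $U\in Z$ define

$$
M(U)=\frac{\pi v}{\sqrt\lambda}\,\mathcal M(U),\qquad \Delta T(U)=2\pi v^2\,\delta\,N(U),
$$

where $\mathcal M$ is always computed at $\beta_c$. The quantity $\Delta T(U)$ is the tension advantage of the profile $U$ over the ANO string.

**Theorem 4.** *For every $\beta_*<\beta<\beta_c$ the full Euclidean equations have a smooth bounce of least action among those of the above form. As $\beta\uparrow\beta_c$,*

$$
S_b=(1+o(1))\,\min_{U\in Z}\frac{\pi M(U)^2}{\Delta T(U)} .\tag{14}
$$

*Proof. Existence.* We use constrained minimization as in [15]. Let

$$
K=\int d^2\xi\,\|U'\|^2,\qquad P=\int d^2\xi\,W .
$$

Minimize $K$ over nonconstant paths with $U(\infty)=U_0$ and $P\le0$, and call the infimum $K_*$. A large disc filled with the ground state gives an admissible path.

Every admissible path leaves the set $D\le\eta$, by Lemma 1(iv). Both $K$ and the sign of $P$ are scale invariant, so we may arrange that $R=1$ is the last point with $D=\eta$. Then $W\ge0$ for $R\ge1$, while $W\ge-\mathcal T_0$ everywhere. So $\int|W|\,d^2\xi$ is uniformly bounded.

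The compactness argument of Theorem 3 and Fatou's lemma give a limit path with $K\le K_*$ and $P\le0$. It has $D=\eta$ at $R=1$ and tends to $U_0$ at infinity. Hence it is a minimizer.

The function $W(U(R))$ is integrable and not almost everywhere zero, so it is not constant. Some compactly supported reparametrization of $R$ therefore changes $P$ at first order. Combine this reparametrization with an arbitrary smooth, compactly supported variation of $U$. The finite-dimensional multiplier rule gives $\delta K+\ell\,\delta P=0$, with one constant $\ell\ge0$ for all variations and with $\ell P=0$.

If $\ell=0$, then $(RU')'=0$, and finiteness of $K$ makes $U$ constant. So $\ell>0$ and $P=0$. Rescaling $R$ sets $\ell=1$ and produces a solution with

$$
S_b=\frac{2\pi v^2}{m_\phi^2}K_*=\frac{\pi}{2\lambda}K_* .
$$

Every bounce of this form has $P=0$ by Derrick's identity, so none has smaller action.

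*Lower bound.* Write $W=W_c-\delta N$, where $W_c\ge0$ is the value at $\beta_c$. Let $Q=\min_Z\mathcal M^2/N$. This minimum is attained and positive, because $\mathcal M$ is continuous on $Z$ by Lemma 1(ii). We must show that $\delta K_*\to\pi Q$.

For each $0<\vartheta<Q$ there is a constant $C$ such that all profiles satisfy

$$
N\le\mathcal M^2/\vartheta+CW_c .\tag{15}
$$

Otherwise there would be profiles with $N>\mathcal M^2/\vartheta+jW_c$ for $j\to\infty$. Since $N$ is bounded by a multiple of $1+W_c$, they would have $W_c\to0$. A subsequence would converge to a zero of $W_c$. Lemma 1(iv) excludes $U_0$, so the limit would lie in $Z$. By Lemma 1(ii) it would satisfy $\mathcal M^2\le\vartheta N$, a contradiction.

On the bounce, set $P_c=\int d^2\xi\,W_c=\delta\int d^2\xi\,N$ and

$$
\mathcal G(R)=2\int_R^\infty\sqrt{W_c}\,\|U'\|\,dR' .
$$

Optimizing the parametrization of the path, and cutting its end as before, gives $\mathcal M(U(R))\le\mathcal G(R)$. The Cauchy–Schwarz inequality gives

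$$
2\pi\int\mathcal G\,dR=\int d^2\xi\,|\mathcal G'|\le2\sqrt{K_*P_c}.
$$

Since $\mathcal G$ decreases, $2\int\mathcal G^2R\,dR\le(\int\mathcal G\,dR)^2$. Together these give $\pi\int d^2\xi\,\mathcal M^2\le K_*P_c$. Integrating (15), we find

$$
P_c\le\frac{\delta K_*P_c}{\pi\vartheta}+C\delta P_c .
$$

Hence $\delta K_*\ge\pi\vartheta(1-C\delta)$.

*Upper bound.* Let $U\in Z$ attain $Q$, and fix $\varepsilon>0$. Choose a path from $U$ to $U_0$ on a finite interval whose gradient and potential parts obey $K_1+P_1\le\mathcal M(U)+\varepsilon$. Fill the disc $R<L$ with $U$ and attach this path outside it. Then

$$
K=2\pi LK_1+O(1),\qquad P\le2\pi LP_1-\pi L^2\delta N(U)+O(1).
$$

For $L=2(P_1+\varepsilon)/(\delta N(U))$ and small $\delta$ we have $P<0$. Therefore

$$
\limsup_{\delta\to0}\delta K_*\le\frac{4\pi K_1(P_1+\varepsilon)}{N(U)}\le\frac{\pi(\mathcal M(U)+2\varepsilon)^2}{N(U)} .
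$$

Letting $\varepsilon\to0$ and $\vartheta\to Q$, and restoring units, gives (14). ∎

If $Z$ consists of one profile, (14) is the formula $\pi M_k^2/\Delta T$ used in [3], with $M_k$ the mass of the exact kink of Theorem 3. The minimum over $Z$ covers the possibility that several non-Abelian profiles are degenerate at $\beta_c$.

## 5 The world-sheet theory

Letting $S^i$ vary slowly gives the O(3) sigma model of [1,3], with action

$$
\frac{\pi}{2\lambda}\int\sigma^2\rho\,d\rho\;\int dt\,dz\,(\partial_kS^i)^2 .
$$

Its classical stiffness distinguishes the two transitions. For $a=n=1$ it tends to zero at the threshold, by Theorem 1 and Lemma 1(ii). For $n\ge2$ it stays bounded away from zero as $\beta\uparrow\beta_c$, so the moduli disappear discontinuously.

## 6 Conclusions

At $m_A=m_\phi$, a classically stable unit-winding ANO string cannot tunnel into an axially symmetric non-Abelian string, for any $b$, $c$ and $\beta>\beta_*$. The string studied in [3] has a negative mode and decays classically.

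The scenario proposed in [3,4] is realized at every higher winding number. There the two strings become exactly degenerate, a static kink joins them, and a bounce exists throughout the metastable range.

Three questions remain open. The unit-winding theorem is proved only for $a=1$. The minimality of the strings and of the bounce is proved only within the symmetric ansatz. Finally, we characterize $\beta_c$ and $M_k$ variationally, but we do not evaluate them or the prefactor of the decay rate.
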